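# One-loop quantization of D3-branes in Sasaki–Einstein backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize a supersymmetric D3-brane in AdS$_5\times Y$ at one loop, for an arbitrary Sasaki–Einstein manifold $Y$. The brane wraps the smooth link of any conical divisor in the Calabi–Yau cone. We find all its bosonic and fermionic frequencies without using an explicit metric, and show that the determinant depends only on the holomorphic functions and holomorphic normal vector fields on the divisor. We then turn to the dual quiver, toric or not. For a rigid divisor defined by a lightest path in the quiver, we prove that the one-loop partition function of $k$ coincident branes equals the index in the corresponding baryonic sector, up to an error whose order grows linearly with $N$. For $k$ branes on a line of a del Pezzo surface the answer is the Schur index of $\mathrm U(k)$ $\mathcal N=4$ SYM.

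## 1 Introduction

Supersymmetric indices can be computed at finite $N$, so they test holography beyond supergravity. Their exponentially small corrections are attributed to wrapped branes, through the giant graviton expansion [1–4]. For $\mathcal N=4$ SYM the single-sum form of this expansion is now proved [5]. The corresponding bulk problem is to obtain the same terms from the D3-brane action.

Gautason and van Muiden [6], and independently Beccaria and Cabo-Bizet [7], did this for the leading correction to the Schur index in AdS$_5\times S^5$. The calculation has been extended to all fugacities on $S^5$ [8] and to the Pilch–Warner background [9]. One sector of the fluctuations in Sasaki–Einstein backgrounds was studied in [10]. The most general complete result is that of Deddo, Jayaprakash, Liu and Pando Zayas [11]. They quantized a single brane in $T^{1,1}$ and $Y^{p,q}$ and recovered the toric formula proposed in [12].

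These determinants rely on an explicit metric. The authors of [11] suggest that there should be a formulation in terms of holomorphic sections, and they leave arbitrary Sasaki–Einstein spaces and multiple branes as open problems. Here we solve the first problem for every smooth cycle, and treat the second for coincident branes on rigid cycles.

### 1.1 Indices and divisors in holography

Let $X$ be the Calabi–Yau cone over $Y$, with Reeb vector $\xi$ and holomorphic three-form $\Omega$. A tensor has *weight* $\lambda$ if $\mathcal L_\xi=i\lambda$ on it, so $\Omega$ has weight 3. The corresponding charge is $\Lambda=\frac32R$, and the index is

$$
\mathcal I=\mathrm{Tr}\,(-1)^F u^{H-\Lambda-J_1-J_2}\,p^{J_1}q^{J_2}\,t^{\Lambda}z^{\mathsf F},\qquad t^3=pq,\quad u=e^{-\beta}. \tag{1.1}
$$

Here $z$ denotes the flavor fugacities. Orders in $t$ are counted at fixed $p/q$ and $z$.

Let $D\subset X$ be a complex surface invariant under dilations, with smooth connected link $\Sigma=D\cap Y$. We keep the flavor symmetries that preserve $D$. Write $D^\circ$ for $D$ without the apex and $\mathcal N$ for its normal bundle, and define the characters

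$$
h=\mathrm{Tr}_{H^0(D^\circ,\mathcal O)}\,t^\Lambda z^{\mathsf F},\qquad n=\mathrm{Tr}_{H^0(D^\circ,\mathcal N)}\,t^\Lambda z^{\mathsf F}. \tag{1.2}
$$

Our first result is that a D3-brane on $S^1_\beta\times\Sigma$ has the single-particle index

$$
\boxed{\;i_D=1-(1-p)(1-q)\,(h-n)\;} \tag{1.3}
$$

for every $Y$ and $D$. For $k$ coincident branes with no zero modes, the one-loop partition function is then

$$
\mathcal Z_k=x^{kN}\int_{\mathrm U(k)}\!dU\;\mathrm{PE}\big[i_D\,\mathrm{Tr}\,U\,\mathrm{Tr}\,U^{-1}\big], \tag{1.4}
$$

where $x^N$ is the classical weight of one brane and PE is the plethystic exponential.

Our second result concerns the dual quiver. Suppose that $D$ is the divisor of a lightest path between two nodes of rank $N$, under the conditions stated in Section 3. Let $\mathcal I_k$ be the index in the sector of $k$ such dibaryons. Then for all $N\ge k$

$$
\boxed{\;\frac{\mathcal I_k}{\mathcal I_\infty}=\mathcal Z_k\,\Big(1+O\big(t^{\gamma(N+1)}\big)\Big)\;} \tag{1.5}
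$$

with an explicit $\gamma>0$ that is independent of $N$ and $k$. To our knowledge this is the first match of the full D3-brane determinant in non-toric backgrounds.

Several ingredients come from earlier work. The role of holomorphic surfaces and their deformations is due to Mikhailov [13] and Beasley [14], and the form of (1.3) is what the holomorphic twist [15] would suggest. Gaiotto and Lee [3] obtained $\mathrm U(k)$ integrals by counting modifications of determinants at large $N$, including bifundamental ones. Our proof of (1.5) starts from Murthy's use of Toeplitz determinants [4], which was applied to quivers in [16]. We also use the relation between the quiver index and Calabi–Yau algebras found in [17]. The new steps on the gauge theory side are the finite $N$ error bound and the identification with (1.3).

The bulk calculation is a probe calculation at one loop. We remove the zero-point factor from the determinant, as is also needed for the comparisons in [6, 11]. We do not treat intersecting branes or three-form flux.

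Section 2 derives (1.3) and (1.4), Section 3 proves (1.5), and Section 4 works out non-toric examples. Appendix A contains the Toeplitz identity used in Section 3.

## 2 D3-branes in thermal AdS$_5\times$SE$_5$

We set the AdS radius to one, so that $F_5=4(1+*)\mathrm{vol}_Y$. The brane sits at the center of AdS$_5$ and wraps $\Sigma$. It is supersymmetric [13, 14], and its classical charges are [18]

$$
H=\Lambda=wN,\qquad w=\frac{\pi\,\mathrm{Vol}(\Sigma)}{2\,\mathrm{Vol}(Y)}. \tag{2.1}
$$

The trace (1.1) is the path integral on a thermal circle twisted by isometries. The determinant is therefore fixed by the Lorentzian normal modes. To a mode of a complex field with frequency $\omega$ we assign the *letter*

$$
\mathsf X=u^{\omega-\Lambda-J_1-J_2}\,p^{J_1}q^{J_2}t^\Lambda z^{\mathsf F}. \tag{2.2}
$$

The product over its Kaluza–Klein momenta on the circle is $(\mathsf X^{-1/2}-\mathsf X^{1/2})^{\mp1}$, with the upper sign for bosons. Both signs of the frequency are included. Replacing $\mathsf X$ by $\mathsf X^{-1}$ changes this factor only by a sign.

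The link $\Sigma$ is a Sasakian three-manifold. Choose a frame $(e^1,e^2,\eta)$ with $\eta(\xi)=1$ and $d\eta=2e^{12}$, and let $\eth=\nabla_1+i\nabla_2$ be the horizontal Cauchy–Riemann operator. Consider a section of a line bundle with horizontal curvature $\mathcal F$, satisfying $\nabla_\xi=i\kappa$. Since $[\nabla_1,\nabla_2]=-2\nabla_\xi+\mathcal F_{12}$, we have

$$
-\nabla^2-i\mathcal F_{12}=\kappa^2+2\kappa+\eth^\dagger\eth . \tag{2.3}
$$

Take a basis of functions $f$ on $\Sigma$ with weight $\lambda$, definite flavor charges and $\eth^\dagger\eth f=\nu f$. Define

$$
W=\sqrt{(\lambda+1)^2+\nu},\qquad \chi=t^\lambda z^{\mathsf F},\qquad \mathsf X_\pm=u^{\pm W-\lambda-1}\chi . \tag{2.4}
$$

By (2.3), $(-\nabla^2+1)f=W^2f$. All fluctuations will be expanded in three sets of modes:

- $\mathfrak L$, the functions with $\nu>0$.
- $\mathfrak H$, the functions with $\nu=0$. These extend holomorphically to $D^\circ$ and have $\lambda\geq0$.
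- $\mathfrak A$, a basis of horizontal $(0,1)$-forms $\alpha$ with $\eth^\dagger\alpha=0$. For these we use (2.4) with $\nu=0$.

The horizontal $(0,1)$-forms are spanned by $\mathfrak A$ and the forms $\eth f$ with $f\in\mathfrak L$. This is the usual Hodge decomposition, since $\eth$ commutes with $\mathcal L_\xi$ and $\eth\eth^\dagger-\mathcal L_\xi^2$ is elliptic.

The Calabi–Yau condition relates these forms to the normal bundle. For a normal vector $V$ of type $(1,0)$, write

$$
\iota_V\Omega|_D=\Big(\frac{dr}{r}+i\eta\Big)\wedge\bar\alpha . \tag{2.5}
$$

Because $\Omega$ is parallel, $V\mapsto\iota_V\Omega$ identifies $\mathcal N$ with $K_D$, preserving the connection and, up to a constant, the metric. If $V$ has weight $\mu$, then $\alpha$ has weight $\lambda=-\mu-3$. The operator $\eth^\dagger\eth$ on $V$ becomes $\eth\eth^\dagger$ on $\alpha$. Holomorphic normal vectors therefore correspond to $\mathfrak A$, and

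$$
h=\sum_{\mathfrak H}\chi,\qquad n=\sum_{\mathfrak A}\frac1{pq\,\chi}. \tag{2.6}
$$

### 2.1 Bosonic spectrum

Let $y_1,y_2$ be the complex fluctuations in AdS$_5$, with $(J_1,J_2)=(1,0)$ and $(0,1)$. Let $\phi$ be the fluctuation along $\mathcal N$. The quadratic Lagrangian is

$$
\mathcal L=\sum_{i=1}^2\big(|\partial_0y_i|^2-|\nabla y_i|^2-|y_i|^2\big)+|(\partial_0-2i)\phi|^2-\bar\phi\,(\mathcal J+4)\,\phi-\tfrac14F^2 . \tag{2.7}
$$

The mass of $y_i$ comes from the redshift factor. The Jacobi operator $\mathcal J$ is the second variation of the volume of $\Sigma$ in $Y$. The Wess–Zumino term is a magnetic field of strength 4 in the normal plane, which we have completed to a square. Its sign distinguishes the brane from the antibrane and is checked below. Since the two-form potentials vanish, the vector does not mix with the scalars.

The fields $y_i$ have $\omega=\pm W$ for every function $f$.

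To find $\mathcal J$ we use Simons' theorem that the Jacobi operator of a complex submanifold of a Kähler manifold is $2\bar\partial^\dagger\bar\partial$ on its normal bundle [19]. On $D$ this operator is $-\nabla^2-i\mathcal F_{12}$, because the normal curvature of a cone is horizontal. The sectional curvatures of $Y$ exceed those of $X$ at $r=1$ by one. Tracing over the three directions of $\Sigma$ gives

$$
\mathcal J+3=-\nabla_\Sigma^2-i\mathcal F_{12}. \tag{2.8}
$$

On $X$ the tensor $\nabla\xi$ is the complex structure, so a normal vector of weight $\mu$ has $\kappa=\mu+1$. Equation (2.3) now gives

$$
\mathcal J+4=(\mu+2)^2+\eth^\dagger\eth . \tag{2.9}
$$

The frequencies of $\phi$ are thus $-2\pm\sqrt{(\mu+2)^2+\nu}$. A holomorphic deformation has a mode with $\omega=\mu$. This is the linearization of Mikhailov's surfaces rotating along $+\xi$, which confirms the sign in (2.7).

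Since $(\mu+2)^2=(\lambda+1)^2$, the same $W$ appears as for $y_i$. In terms of the conjugate field $\alpha$ of (2.5),

$$
\omega=2\pm W,\qquad \Lambda=\lambda+3, \tag{2.10}
$$

with one pair of modes for each element of $\mathfrak L$ and of $\mathfrak A$.

For the vector we need the eigenvalues $\omega$ of $*d$ on coexact one-forms. The relation of this spectrum to the scalar Laplacian is known [20], but we need the exact multiplicities. Write a one-form of weight $\lambda$ as $f\eta+A'+A''$, where $A'$ and $A''$ are horizontal of types $(1,0)$ and $(0,1)$. With horizontal $\partial$ and $\bar\partial$, the eigenvalue equation is

$$
(\omega-\lambda)A'=i\partial f,\qquad(\omega+\lambda)A''=-i\bar\partial f,\qquad(\omega-2)f\,e^{12}=\bar\partial A'+\partial A'' . \tag{2.11}
$$

We have $\partial\bar\partial f=\frac i2\nu f e^{12}$ and $\bar\partial\partial f=-\frac i2(\nu+4\lambda)fe^{12}$. Hence $*d$ preserves the span of $f\eta$, $\partial f$ and $\bar\partial f$, where its characteristic polynomial is

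$$
\omega\,\big[(\omega-1)^2-W^2\big]. \tag{2.12}
$$

The root $\omega=0$ is pure gauge. If $f$ or $\bar f$ is holomorphic, the span is smaller and the root $1-W$ is absent. The remaining one-forms are $\alpha$ and $\bar\alpha$ for $\alpha\in\mathfrak A$. The spectrum is therefore

$$
\begin{aligned}
&\omega=1+W &&\text{for every } f,\\
&\omega=1-W &&\text{for } f\in\mathfrak L \text{ with } \bar f \text{ not holomorphic},\\
&\omega=-\lambda &&\text{for } \alpha \text{ and } \bar\alpha, \text{ where } \alpha\in\mathfrak A \text{ has weight } \lambda\ne0 .
\end{aligned} \tag{2.13}
$$

The vector is real, so each eigenform contributes one letter. Elements of $\mathfrak A$ with $\lambda=0$ are harmonic and give Wilson line moduli. They exist only if $b_1(\Sigma)>0$.

### 2.2 Fermionic spectrum

With vanishing worldvolume flux, the quadratic action [21] is proportional to $\bar\theta(1-\Gamma_{\rm D3})\Gamma^aD_a\theta$. We combine the two Majorana–Weyl spinors into a complex one. Then

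$$
D_M=\nabla_M+\tfrac i2\Gamma_*\Gamma_M,\qquad \Gamma_*=\pm\Gamma_{01234},
$$

where $0,\dots,4$ are the AdS directions.

In the gauge $\Gamma_{\rm D3}\theta=-\theta$ there are four Weyl fermions in the $\mathbf 4$ of the normal $\mathrm{SO}(6)$. The extrinsic curvature enters $\Gamma^a\nabla_a$ only through its trace, which vanishes. The flux term is $\frac i2\Gamma^a\Gamma_*\Gamma_a=-i\Gamma_*$. It shifts the frequency by $\pm1$, according to the $\mathrm{SO}(4)$ chirality $\Gamma_{1234}$.

The $\mathbf 4$ splits into two $\mathrm{SO}(4)$ doublets of opposite chirality, valued in $\mathcal N^{\pm1/2}$. After conjugating one of them we have two doublets

$$
\psi_L:\ (J_1,J_2)=\pm(\tfrac12,-\tfrac12),\qquad \psi_R^\pm:\ (J_1,J_2)=\pm(\tfrac12,\tfrac12),
$$

both valued in $S_\Sigma\otimes\mathcal N^{-1/2}$. If $\mathsf D$ is the Dirac operator on this bundle, their frequencies are

$$
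\omega_L=s_1+s_2\mathsf D,\qquad\omega_R=s_1-s_2\mathsf D, \tag{2.14}
$$

for two signs $s_1,s_2$ that we fix shortly.

We compute $\mathsf D$ on the cone. Since $\mathcal N\simeq K_D$, the twisted spinors on $D$ are $(0,*)$-forms and the Dirac operator is $\sqrt2(\bar\partial+\bar\partial^\dagger)$. This identification uses the parallel spinor of $X$, which has weight $\frac32$. A form of weight $\lambda$ therefore has $\Lambda=\lambda+\frac32$.

An even form consists of a function $f$ and a two-form $(dr/r-i\eta)\wedge\alpha$. In an orthonormal frame, and with a suitable phase for $\alpha$, the Dirac equation is

$$
r\partial_r\begin{pmatrix}f\\ \alpha\end{pmatrix}=\begin{pmatrix}\lambda&\eth^\dagger\\ \eth&-\lambda-2\end{pmatrix}\begin{pmatrix}f\\ \alpha\end{pmatrix}. \tag{2.15}
$$

The diagonal entries are the radial Cauchy–Riemann equations. A holomorphic function scales as $r^\lambda$, and the norm of an antiholomorphic two-form scales as $r^{-\lambda-2}$. On any four-dimensional cone the Dirac equation reads $r\partial_r=\mathsf D-\frac32$. Hence

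$$
\mathsf D=\tfrac12+\mathcal D,\qquad \mathcal D=\begin{pmatrix}\lambda+1&\eth^\dagger\\ \eth&-\lambda-1\end{pmatrix}. \tag{2.16}
$$

The eigenvalues of $\mathcal D$ are $\pm W$ on $\mathfrak L$, $\lambda+1$ on $\mathfrak H$, and $-\lambda-1$ on $\mathfrak A$.

The signs in (2.14) follow from the goldstini. The supercharges with $\Lambda=\frac32$ form an $R$ doublet with $H=\frac12$ and an $L$ doublet with $H=-\frac12$. A brane with $H=\Lambda$ preserves the first and breaks the second. The broken Killing spinors obey $D_a\epsilon=0$, so they solve the fluctuation equation. They are the mode $f=1$, which has $\mathsf D=\frac32$. Thus $s_1+\frac32s_2=-\frac12$, which forces $s_1=1$ and $s_2=-1$. We conclude that

$$
\omega_L=\tfrac12-\mathcal D,\qquad\omega_R=\tfrac32+\mathcal D . \tag{2.17}
$$

Table 1 lists the letters (2.2) of all the fields.

| Field | $f\in\mathfrak L$ | $f\in\mathfrak H$ | $\alpha\in\mathfrak A$ |
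|---|---|---|---|
| Scalars $y_i$ | $(p+q)(\mathsf X_++\mathsf X_-)$ | $(p+q)(1+u^{-2\lambda-2})\chi$ | none |
| Fermions $\psi_L$ | $(p+q)(\mathsf X_++\mathsf X_-)$ | $(p+q)u^{-2\lambda-2}\chi$ | $(p+q)\chi$ |
| Scalar $\bar\phi$ | $pq(\mathsf X_++\mathsf X_-)$ | none | $pq(1+u^{-2\lambda-2})\chi$ |
| Fermion $\psi_R^+$ | $pq(\mathsf X_++\mathsf X_-)$ | $pq\,\chi$ | $pq\,u^{-2\lambda-2}\chi$ |
| Vector | $u^2(\mathsf X_++\mathsf X_-)$ | $u^2\chi$ | $u^{-2\lambda}\chi+\chi^{-1}$ |
| Fermion $\psi_R^-$ | $u^2(\mathsf X_++\mathsf X_-)$ | $u^2\chi$ | $u^{-2\lambda}\chi$ |

**Table 1.** The complete spectrum. In the vector row, $u^2\mathsf X_-$ is omitted when $\bar f$ is holomorphic, and the last entry requires $\lambda\neq0$.

### 2.3 One-loop determinants

Assume first that $b_1(\Sigma)=0$. The rows of Table 1 cancel in consecutive pairs, mode by mode, and every letter that depends on $u$ drops out.

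The only remainder in the first column comes from the omitted vector modes. For each non-constant $g\in\mathfrak H$, the fermion $\psi_R^-$ on $f=\bar g$ is unpaired. Its letter is $u^2\mathsf X_-=\chi_g^{-1}$. Counting bosons with a plus sign and fermions with a minus sign, the unpaired letters are

$$
(p+q-pq)\sum_{\mathfrak H}\chi\;-\sum_{\mathfrak H\setminus\{1\}}\chi^{-1}\;+\sum_{\mathfrak A}\big[pq\,\chi-(p+q)\chi+\chi^{-1}\big]. \tag{2.18}
$$

We invert the letters in the second sum and in the first two terms of the third sum. All letters are then expressed through holomorphic functions and holomorphic normal vectors. By (2.6) the result is

$$
(p+q-pq)\,h-(h-1)+(1-p-q+pq)\,n=i_D , \tag{2.19}
$$

which is (1.3).

Extracting $\mathsf X^{-1/2}$ from each factor gives the zero-point contribution $e^{-\beta E_c}$. Up to the sign conventions just fixed,

$$
\mathcal Z_{\text{1-loop}}=e^{-\beta E_c}\,\mathrm{PE}[i_D]. \tag{2.20}
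$$

The zero-point factor shifts the charges of the ground state at order $N^0$, and we absorb it into the definition of those charges.

Letters equal to 1 are zero modes and must be left out of the plethystic exponential. Holomorphic normal vectors of weight zero give the moduli of $D$. If $b_1(\Sigma)>0$, there are also $b_1/2$ complex Wilson lines and as many zero modes of $\psi_R^-$. The Wilson lines appear as a constant $b_1/2$ in the term $pq\,n$. The rest of the calculation is unchanged, so (1.3) gives the nonzero modes for any topology of $\Sigma$.

Now take $k$ coincident branes with the same flat connection on $\Sigma$, and suppose that there are no such zero modes. The quadratic action is the one above with fields in the adjoint of $\mathrm U(k)$. The holonomy $U$ around the thermal circle multiplies each letter by an adjoint weight, so the cancellations persist. Integrating over $U$ with the Haar measure, as in [22], gives (1.4).

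### 2.4 Comment on the sphere and toric backgrounds

For a coordinate plane in $\mathbb C^3$ with normal fugacity $x_1$, we have $h=1/[(1-x_2)(1-x_3)]$ and $n=h/x_1$. Then (1.3) is the formula of [1]. The Schur twist of [6] is $p=q^2$ and $x_i=q$, which gives

$$
i_D=1+\frac1q-q .
$$

This is the single-particle index found there.

A toric divisor is $\mathbb C^2/\Gamma$, with $\Gamma$ cyclic. If its coordinates have fugacities $v$ and $v'$, then (2.5) gives

$$
i_D=\left[1-\frac{(1-p)(1-q)(1-vv'/pq)}{(1-v)(1-v')}\right]_{\Gamma\text{-invariant}} . \tag{2.21}
$$

This derives the proposal of [12] for every smooth toric $Y$. It contains the $T^{1,1}$ and $Y^{p,q}$ results of [11].

## 3 D3-branes in the quiver index

Consider a quiver with gauge group $\prod_c\mathrm{SU}(d_cN)$. An arrow $e$ has fugacity $x_e$, of weight $\frac32R_e$ between 0 and 3. The matrix $\mathsf f$ of single-letter indices is given by

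$$
1-\mathsf f=\frac{\mathcal M}{(1-p)(1-q)},\qquad \mathcal M_{cc'}=(1-pq)\delta_{cc'}-\sum_{e:c\to c'}x_e+\sum_{e:c'\to c}\frac{pq}{x_e}. \tag{3.1}
$$

We make the standard assumption that the path algebra $A$, modulo the F-term relations, is a graded noncommutative crepant resolution of $X$ [23]. This means that $A=\mathrm{End}(\bigoplus_cM_c)$ for reflexive modules $M_c$ of rank $d_c$ on $X$, and that $A$ is Cohen–Macaulay and of finite global dimension. Then $A$ is a Calabi–Yau algebra, and the characters $\mathcal H_{cc'}$ of $\mathrm{Hom}(M_c,M_{c'})$ satisfy $\mathcal H=\mathcal M^{-1}$ [17, 24]. We write

$$
G=(1-\mathsf f)^{-1}=(1-p)(1-q)\,\mathcal H . \tag{3.2}
$$

The index splits into sectors labeled by the charge under the $\mathrm U(1)$ at each node. This grading includes the anomalous $\mathrm U(1)$'s, so it refines the conserved baryon numbers. For two distinct nodes with $d_a=d_b=1$, the sector of $k$ dibaryons from $a$ to $b$ is

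$$
\mathcal I_k=\int\prod_c dU_c\,\Big(\frac{\det U_b}{\det U_a}\Big)^k\,\mathrm{PE}\Big[\sum_{c,c'}\mathsf f_{cc'}\,\mathrm{Tr}\,U_c\,\mathrm{Tr}\,U_{c'}^{-1}\Big],\qquad U_c\in\mathrm U(d_cN). \tag{3.3}
$$

The neutral sector at large $N$ is $\mathcal I_\infty=\prod_{m\geq1}\det(1-\mathsf f^{(m)})^{-1}$, where the superscript raises all fugacities to the $m$-th power. Removing the decoupled $\mathrm U(1)$ multiplets does not affect the ratio.

Let $w$ be the smallest weight of a path from $a$ to $b$, and let $w'$ be the next smallest. We assume the following.

1. The paths of weight $w$ span a one-dimensional subspace of $A$. Its generator $s$ has fugacity $x$.
2. No path of weight $w$ passes through a third node with $d_c\le k$.
3. The zero divisor $D$ of $s:M_a\to M_b$ is reduced and has a smooth connected link.

The first two conditions hold for every $k$ if the lightest path is a single arrow and is unique. The agreement of $w$ with (2.1) is the usual dibaryon dictionary [18], which we check in the examples.

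We will prove (1.5), as a statement about formal series in $t$, for all $N\ge k$ and with

$$
\gamma=\min\big\{\tfrac32,\ w'-w,\ \text{weight of the lightest closed path}\big\}. \tag{3.4}
$$

### 3.1 Isolating the leading term

Introduce Gaussian variables with the only nonzero contraction $\langle g_{c,m}\bar g_{c',m}\rangle=m\,\mathsf f^{(m)}_{cc'}$. The plethystic exponential in (3.3) is the average of $\prod_c\det\varphi_c(U_c)$, where

$$
\varphi=\varphi_+\varphi_-,\qquad\varphi_+(\zeta)=\exp\sum_{m\geq1}\frac{g_m\zeta^m}m,\qquad\varphi_-(\zeta)=\exp\sum_{m\geq1}\frac{\bar g_m\zeta^{-m}}m . \tag{3.5}
$$

Define Fourier coefficients by

$$
\frac{\varphi_-}{\varphi_+}=\sum_l\sigma_l\,\zeta^l,\qquad \frac{\varphi_+}{\varphi_-}=\sum_l\bar\sigma_l\,\zeta^{-l}.
$$

Appendix A shows that, for $j\in\{0,\pm k\}$ and $M\ge k$,

$$
\int_{\mathrm U(M)}dU\,(\det U)^{-j}\det\varphi(U)=(-1)^{jM}\,e^{\sum_mg_m\bar g_m/m}\,\big(T_j+R_j\big). \tag{3.6}
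$$

Here $T_0=1$, while $T_k=\det(\sigma_{M+i-i'})$ and $T_{-k}=\det(\bar\sigma_{M+i-i'})$ are $k\times k$ determinants. Every monomial in $T_j+R_j$ has positive indices, and the sum of its $\sigma$ indices minus the sum of its $\bar\sigma$ indices is $jM$. Every monomial in $R_j$ contains both a $\sigma$ and a $\bar\sigma$ with index larger than $M$.

The signs in (3.6) cancel between $a$ and $b$. The exponential factors produce $\mathcal I_\infty$ and change the covariance from $\mathsf f$ to $\mathsf f(1-\mathsf f)^{-1}=G-1$. In the new Gaussian measure,

$$
\Big\langle\prod_v\Big(\frac{\varphi_{c_v,+}}{\varphi_{c_v,-}}\Big)^{\epsilon_v}(\zeta_v)\Big\rangle=\mathrm{PE}\Big[\sum_{v,v'}\epsilon_v\epsilon_{v'}\,(1-G)_{c_vc_{v'}}\frac{\zeta_v}{\zeta_{v'}}\Big],\qquad\epsilon_v=\pm1 . \tag{3.7}
$$

All these steps are valid order by order in $t$, because each contraction has positive order.

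We claim that every term containing some $R_j$ has order at least

$$
kNw+\gamma(N+1). \tag{3.8}
$$

A monomial in (3.7) is a directed graph on the insertions, with an edge $v\to v'$ for each factor of $\zeta_v/\zeta_{v'}$. Call the order in $t$ of an edge its *cost*. By (3.2), an edge between different nodes costs at least the weight of the lightest quiver path between them. An edge within one node costs at least $\gamma$.

Extracting $\sigma_l$ requires a net outflow $l$ at its insertion, and extracting $\bar\sigma_l$ requires a net inflow $l$. After discarding cycles, the graph therefore decomposes into *legs*, each running from a $\sigma$ insertion to a $\bar\sigma$ insertion.

The number of legs that start at a node, minus the number that end there, is $kN$ at $a$, $-kN$ at $b$ and zero elsewhere. So the legs can be joined into $kN$ open routes from $a$ to $b$ and some closed routes, with no route stopping twice at the same node. An open route costs at least $w$, and a closed route costs at least $\gamma$.

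If node $c$ contributes a term of $R_j$, then more than $d_cN$ legs end at $c$ and more than $d_cN$ legs start there. There are three cases.

- If $c=a$, the legs ending at $c$ cannot belong to open routes, so there are at least $N+1$ closed routes. For $c=b$ the same holds for the legs starting at $c$.
- If $c$ is a third node with $d_c>k$, at most $kN$ of the legs ending there belong to open routes. Again there are at least $N+1$ closed routes.
- If $c$ is a third node with $d_c\le k$, at least $N+1$ routes stop there. By condition 2, each open one costs at least $w'\geq w+\gamma$. Each closed one costs at least $\gamma$.

This proves (3.8).

### 3.2 Evaluating the leading term

It remains to average $T_k$ at node $a$ times $T_{-k}$ at node $b$. Each is a Toeplitz determinant, and hence a $\mathrm U(k)$ integral. Using (3.7), the average is

$$
\begin{aligned}
L=\int dU\,dV\,\Big(\frac{\det V}{\det U}\Big)^N\mathrm{PE}\Big[&(1-G_{aa})\,\mathrm{Tr}\,U\,\mathrm{Tr}\,U^{-1}+(1-G_{bb})\,\mathrm{Tr}\,V\,\mathrm{Tr}\,V^{-1}\\
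&+G_{ab}\,\mathrm{Tr}\,U\,\mathrm{Tr}\,V^{-1}+G_{ba}\,\mathrm{Tr}\,V\,\mathrm{Tr}\,U^{-1}\Big].
\end{aligned} \tag{3.9}
$$

Separate the term $x$ from $G_{ab}$ and expand its plethystic exponential with the Cauchy identity. Then rescale $V\to xV$ and absorb the determinants into the characters $s_\rho$ of $\mathrm U(k)$. This gives

$$
L=x^{kN}\int dU\,dV\sum_{\rho_1\ge\dots\ge\rho_k\ge-N}s_\rho(U)\,s_\rho(V^{-1})\,\Phi(U,V). \tag{3.10}
$$

Here $\Phi$ is the plethystic exponential in (3.9) with its four coefficients replaced by

$$
1-G_{aa},\qquad1-G_{bb},\qquad G_{ab}/x-1,\qquad x\,G_{ba}. \tag{3.11}
$$

Each of these has order at least $\gamma$. Below order $\gamma(N+1)$, a term of $\Phi$ therefore contains at most $N$ letters, and involves only representations with all $|\rho_i|\le N$. To this accuracy we may drop the restriction $\rho_k\ge-N$. The sum over $\rho$ then becomes the delta function that sets $V=U$.

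Adding the four coefficients (3.11), we obtain

$$
\frac{\mathcal I_k}{\mathcal I_\infty}=x^{kN}\Big(\int dU\,\mathrm{PE}\big[i_s\,\mathrm{Tr}\,U\,\mathrm{Tr}\,U^{-1}\big]+O(t^{\gamma(N+1)})\Big), \tag{3.12}
$$

where

$$
i_s=1-(1-p)(1-q)\big(\mathcal H_{aa}+\mathcal H_{bb}-x\mathcal H_{ba}-\mathcal H_{ab}/x\big). \tag{3.13}
$$

### 3.3 Comparison with the bulk

On $X^\circ$, the cone without its apex, $M_a$ and $M_b$ are line bundles. The map $s$ identifies $\mathcal Hom(M_a,M_b)$ with $\mathcal O(D)$ and $\mathcal Hom(M_b,M_a)$ with $\mathcal O(-D)$. The sections of $\mathcal O(D)$, $\mathcal O(-D)$ and $\mathcal O$ therefore have characters $\mathcal H_{ab}/x$, $x\mathcal H_{ba}$ and $\mathcal H_{aa}=\mathcal H_{bb}$.

These modules are summands of $A$, so they have depth three. Their $H^1$ on $X^\circ$, which is the second local cohomology at the apex, therefore vanishes. Consequently the sequences

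$$
0\to\mathcal O(-D)\to\mathcal O\to\mathcal O_D\to0,\qquad0\to\mathcal O\to\mathcal O(D)\to\mathcal N\to0 \tag{3.14}
$$

remain exact on global sections, and

$$
h=\mathcal H_{aa}-x\mathcal H_{ba},\qquad n=\mathcal H_{ab}/x-\mathcal H_{bb}. \tag{3.15}
$$

Thus $i_s=i_D$. By condition 1, $n$ has positive order, so the brane is rigid and has none of the zero modes described in Section 2.3. This completes the proof of (1.5).

For $k=1$ we can also allow moduli. Suppose that condition 1 is replaced by a basis of lightest paths $s_1,\dots,s_r$ with distinct fugacities $x_i$, whose divisors $D_i$ satisfy condition 3. Section 3.1 is unchanged. The quantity $L$ is now the coefficient of $\zeta^N$ in $\Phi(\zeta)/\prod_i(1-x_i\zeta)$, where $\Phi$ collects the remaining letters of (3.9) and $\zeta=U/V$.

Partial fractions give $\sum_ix_i^N\Phi(1/x_i)/\prod_{j\neq i}(1-x_j/x_i)$, up to terms involving the coefficients of $\zeta^m$ in $\Phi$ with $m>N$. These coefficients have order at least $m(w+\gamma)$ and are multiplied by terms of order $(N-m)w$. Hence

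$$
\frac{\mathcal I_1}{\mathcal I_\infty}=\sum_{i=1}^rx_i^N\,\mathrm{PE}[i_{D_i}]+O\big(t^{Nw+\gamma(N+1)}\big). \tag{3.16}
$$

This is a sum over the flavor-invariant branes in the moduli space $\mathbb P^{r-1}$.

## 4 D3-branes in non-toric backgrounds

### 4.1 Lines on del Pezzo surfaces

Let $S$ be a del Pezzo surface of degree $K^2\le5$, and let $Y$ be the circle bundle of its canonical bundle. A Sasaki–Einstein metric exists [25], but it is not known explicitly and has no continuous flavor symmetry.

Let $D$ be the cone over a line $\ell\subset S$, that is, a rational curve with $\ell^2=-1$ and $-K\cdot\ell=1$. Then $\Sigma$ is a three-sphere. The volumes are $\mathrm{Vol}(\Sigma)=2\pi^2/9$ and $\mathrm{Vol}(Y)=\pi^3K^2/27$, so $w=3/K^2$.

Functions and normal vectors of weight $3m$ are sections of $\mathcal O_{\mathbb P^1}(m)$ and $\mathcal O_{\mathbb P^1}(m-1)$ respectively. Therefore

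$$
h=\frac1{(1-pq)^2},\qquad n=\frac{pq}{(1-pq)^2},\qquad i_D=\frac{p+q-2pq}{1-pq}. \tag{4.1}
$$

This $i_D$ is the letter index of the flavored Schur limit of $\mathcal N=4$ SYM, with nome $pq$ and hypermultiplet scalars of fugacities $p$ and $q$. It follows that

$$
\mathcal Z_k=t^{3kN/K^2}\,\mathcal I^{\rm Schur}_{\mathrm U(k)}(p,q),\qquad\mathcal Z_1=t^{3N/K^2}\frac{(pq;pq)_\infty^2}{(p;pq)_\infty(q;pq)_\infty}. \tag{4.2}
$$

At $p=q$ the Schur index is known in closed form for every $k$ [26].

The dual quivers come from geometric helices of bundles on $S$ [27]. The weight of a path is $3/K^2$ times the difference of the slopes of its endpoints [28]. Suppose that the helix contains line bundles $\mathcal L$ and $\mathcal L(\ell)$. Their slopes differ by one, and the space of maps between them is one-dimensional. Thus $w=3/K^2$, as in the bulk, and $\gamma=\frac32$.

A lightest path can only pass through bundles of non-integer slope, which have rank at least two. So (1.5) always holds for $k=1$. It holds for all $k$ if no member of the helix has an intermediate slope.

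For the cubic surface this can be seen directly. The quiver has three blocks of three nodes, all of rank $N$, with one arrow from each node to each node of the next block [29, 30]. The 27 arrows have weight 1 and correspond to the 27 lines.

Let $P$ project onto vectors that are constant on each block, and let $C$ permute the blocks cyclically. Then

$$
\mathcal M=(1-t^3)(1-P)+(1-tC)^3P,\qquad\mathcal H=\frac{1-P}{1-t^3}+P\sum_{m\geq0}\binom{m+2}2(tC)^m . \tag{4.3}
$$

The coefficients of $t^{3m}$ in the two combinations (3.15) are

$$
\tfrac23+\tfrac13\Big[\tbinom{3m+2}2-\tbinom{3m+1}2\Big]=m+1,\qquad\tfrac13\Big[\tbinom{3m+3}2-\tbinom{3m+2}2\Big]-\tfrac23=m,
$$

in agreement with (4.1). For each of the 27 lines and all $N\ge k$ we thus have

$$
\frac{\mathcal I_k}{\mathcal I_\infty}=t^{kN}\Big(\mathcal I^{\rm Schur}_{\mathrm U(k)}(p,q)+O\big(t^{3(N+1)/2}\big)\Big). \tag{4.4}
$$

### 4.2 Generalized conifolds

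An infinite non-toric family is $z_1z_2=z_3^m+z_4^m$ with $m\ge3$. These cones admit Ricci-flat metrics [31], with weights $(\frac{3m}4,\frac{3m}4,\frac32,\frac32)$. The quiver is a necklace of $m$ nodes, with arrows of weight $\frac34$ in both directions [32].

Each arrow defines a plane on which $z_1$ or $z_2$ vanishes together with one linear factor of $z_3^m+z_4^m$. We set the flavor fugacity to one and write $\tau=t^{3/4}$. The plane has coordinates of fugacities $\tau^2$ and $\tau^m$, so (2.5) gives $n=\tau^{m-2}h$ and

$$
i_D=1-\frac{(1-p)(1-q)(1-\tau^{m-2})}{(1-\tau^2)(1-\tau^m)}. \tag{4.5}
$$

The volumes $\mathrm{Vol}(\Sigma)=16\pi^2/9m$ and $\mathrm{Vol}(Y)=32\pi^3/27m$ give $w=\frac34$, the weight of the arrow.

In the quiver, $\mathcal M=(1-\tau^2)(1-\tau C)(1-\tau C^{-1})$, where $C$ now rotates the necklace. Inverting this matrix gives

$$
\mathcal H_{aa}=\frac{1+\tau^m}{(1-\tau^2)^2(1-\tau^m)},\qquad\mathcal H_{ab}=\mathcal H_{ba}=\frac{\tau+\tau^{m-1}}{(1-\tau^2)^2(1-\tau^m)}, \tag{4.6}
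$$

and (3.13) reproduces (4.5). Equation (1.5) holds for all $k$, with $\gamma=\frac34$ for $m=3$ and $\gamma=\frac32$ for $m\ge4$.

This family also shows that the error in (1.5) cannot be improved in general. For $m=3$ and $N=k=1$, counting letters in the abelian theory gives

$$
\mathcal I_1=\tau\big[1+\tau-2(p+q)+2\tau^2+\dots\big],\qquad \mathcal I_\infty=1-3(p+q)+3\tau^2+\dots
$$

Their ratio is $\tau[1+\tau+p+q-\tau^2+\dots]$. The brane gives $\mathcal Z_1=\tau[1+\tau+p+q+O(\tau^3)]$. The first difference is at relative order $\tau^2=t^{\gamma(N+1)}$.

## A Toeplitz determinants with winding number

We derive (3.6) as an identity of formal series in $g_m$ and $\bar g_m$. The case $j=0$ is the Geronimo–Case–Borodin–Okounkov formula [33, 34]:

$$
\int_{\mathrm U(M)}dU\det\varphi(U)=e^{\sum_mg_m\bar g_m/m}\det(1-K_M),\qquad(K_M)_{ii'}=\sum_{l\ge1}\sigma_{M+i+l}\,\bar\sigma_{M+i'+l}, \tag{A.1}
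$$

with $i,i'\ge0$.

For $j\ne0$ we use the Wiener–Hopf method, as in [33]. Let $\pi_M(\zeta)=\langle\det(\zeta-U)\rangle$ be the normalized average in the $\mathrm U(M)$ ensemble (A.1). By Heine's formula, $\pi_M$ is monic and $\pi_M\varphi$ has no Fourier modes $\zeta^0,\dots,\zeta^{M-1}$. We can therefore write

$$
\pi_M\varphi=\varphi_-B_-+\zeta^M\varphi_+B_+, \tag{A.2}
$$

where $B_-$ has only negative powers and $B_+=\sum_{i\ge0}B_i\zeta^i$.

Divide (A.2) by $\varphi_-$. The left side then has no negative powers, so the coefficient of $\zeta^{-l}$ in $B_-$ is $-\sum_i\bar\sigma_{M+i+l}B_i$. Next divide (A.2) by $\zeta^M\varphi_+$. The left side is then 1 plus negative powers, so $B_i=\delta_{i0}+\sum_{i'}(K_M)_{ii'}B_{i'}$. For $i'\geq0$, the coefficients of $\pi_M\varphi_+$ are thus

$$
[\zeta^{i'}]\,(\pi_M\varphi_+)=\sum_{l\ge0}\bar\sigma_{M-i'+l}\,\big[(1-K_M)^{-1}\big]_{l0}. \tag{A.3}
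$$

Christoffel's formula states that $\langle\prod_{i'}\det(\zeta_{i'}-U)\rangle$ equals $\det[\pi_{M+i}(\zeta_{i'})]$ divided by the Vandermonde determinant of the $k$ variables $\zeta_{i'}$. Sending all $\zeta_{i'}$ to zero gives

$$
(-1)^{kM}\langle(\det U)^k\rangle=\det_{0\le i,i'<k}\big([\zeta^{i'}]\,\pi_{M+i}\big).
$$

Multiplying each polynomial by $\varphi_+=1+O(\zeta)$ does not change this determinant. Combining with (A.1) and (A.3), we find

$$
T_{-k}+R_{-k}=\det(1-K_M)\,\det_{0\le i,i'<k}\Big(\sum_{l\ge0}\bar\sigma_{M+i-i'+l}\big[(1-K_{M+i})^{-1}\big]_{l0}\Big). \tag{A.4}
$$

The term with no factor of $K$ is $T_{-k}$. Every other term contains an entry of some $K$, and hence both a $\sigma$ and a $\bar\sigma$ with index larger than $M$. All indices are at least $M-k+1$.

In $K_{ii'}$ the $\sigma$ index exceeds the $\bar\sigma$ index by $i-i'$. These differences telescope, so in every monomial of (A.4) the $\bar\sigma$ indices exceed the $\sigma$ indices by $kM$ in total. The case $j=k$ follows by exchanging $g$ with $\bar g$.
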